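\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hH}{\widehat{\mathrm{H}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Pic}{Pic}
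\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The Mazur-Rubin-Sano conjecture]{A short proof that the leading term conjecture implies the Mazur-Rubin-Sano conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deduce the refined class number formula of Mazur-Rubin and Sano from the leading term conjecture of Burns, working directly with one Tate sequence. This gives a short proof of a theorem of Sano, in the integral form first obtained by Burns, Kurihara and Sano.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{S}, Sano proposed a congruence between the Rubin-Stark units of two abelian extensions $L\subset L'$ of a global field $k$ (\cite[Conjecture 3]{S}, Conjecture \ref{mrs} below). It extends a conjecture of Darmon (\cite{D}), and was found independently by Mazur and Rubin (\cite{MR2}). Sano's main theorem (\cite[Theorem 3.22]{S}) derives the $p$-part of the congruence, for $p\nmid[L:k]$, from Burns's leading term conjecture for $L'/k$ (\cite[\S 6.3]{B}) and the $p$-parts of two auxiliary conjectures (\cite[Conjectures 2 and 5]{S}). Its proof rests on the main theorem of \cite{B}.

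Burns, Kurihara and Sano later removed the auxiliary conjectures and the condition on $p$ (\cite[Theorem 1.1]{BKS}). Theirs is the simplest earlier proof known to us. They construct $T$-modified Weil-\'etale complexes and Selmer modules for an arbitrary set of places $S$, transfer the leading term conjecture to these complexes, and compare the resulting zeta elements over $L'$ and $L$.

In this paper we prove the same implication (Theorem \ref{main}) without Weil-\'etale cohomology, Selmer modules, or descent of complexes and zeta elements. We use no theorem of \cite{S} or \cite{BKS}, and take from \cite{B} only the formulation of the hypothesis. Apart from textbook results, the one input is Tate's theorem of 1966 on the canonical class (Theorem \ref{tate}).

The idea is as follows. Let $\psi_1,\ldots,\psi_n$ be the rows of the middle map in a Tate sequence for $L'/k$, and let $\ell_1,\ldots,\ell_n$ be the rows of a lift of Dirichlet's logarithm map. The leading term conjecture says that the polynomial
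$$\det(\psi_1+s\ell_1,\ldots,\psi_n+s\ell_n)$$
has, at every character, the same leading term as the $L$-function. A completely split place $v$ gives a row with $\psi_j=0$. This has two consequences. First, removing such a finite place from $S$ amounts to dividing its row by $s\log\N v$, so a classical Tate sequence serves for every $S$. Second, the Rubin-Stark units of $L$ and of $L'$ can both be read off from this one polynomial, as minors of the matrix $(\psi_j)$. The two minors differ by the rows at places that split in $L$, and these rows are the local reciprocity maps to first order. The congruence follows by multilinearity.

Several ingredients are borrowed. Expressing Rubin-Stark units as minors in an adapted basis, and identifying rows with reciprocity maps, are ideas of Burns (\cite{B}) that were streamlined in \cite[\S 5]{BKS}. Auxiliary split places and $T$-modification are also used in \cite{B}. Proposition \ref{norm} is a variant of \cite[Proposition 4.17]{BKS}. Reading a regulator as the leading coefficient of a determinant is familiar from Iwasawa theory (see \cite{BV}), and another matrix form of the leading term conjecture, due to Kurihara, is used in \cite{DKS}. Our contribution is the shortcut provided by the polynomial above. The borrowed steps are all proved here.

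The algebra that we need is in \S\ref{alg}. In \S\ref{conj} we state the two conjectures and prove the main theorem. In \S\ref{appl} we record the case relevant to Darmon's conjecture.

\begin{notation}
Let $G$ be a finite abelian group. A $G$-lattice is a finitely generated $\ZZ[G]$-module without $\ZZ$-torsion. Exterior powers are taken over the group ring and tensor products over $\ZZ$. We put $M^*=\Hom_G(M,\ZZ[G])$ and $\RR M=\RR\otimes M$.

For a character $\chi$ of $G$ with idempotent $e_\chi$, we put $M_\chi=e_\chi(\CC\otimes M)$. A map $f\in\Hom_G(M,\RR[G])$ gives a linear form $f_\chi=\chi\circ f$ on $M_\chi$. We use the same subscript for exterior products of such maps.

For a subgroup $H$, let $\N_H=\sum_{\sigma\in H}\sigma$, let $I(H)$ be the augmentation ideal of $\ZZ[H]$, and put $I_H=I(H)\ZZ[G]$ and $Q(H)^d=I(H)^d/I(H)^{d+1}$. If $g$ runs over representatives of $G/H$, then $I_H^d=\bigoplus_g gI(H)^d$. We thereby identify $I_H^d/I_H^{d+1}$ with $\ZZ[G/H]\otimes Q(H)^d$.
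\end{notation}

\section{Algebra}\label{alg}

In this section $G$ is a finite abelian group, $H$ is a subgroup, and $M$ is a $G$-lattice.

\subsection{Exterior powers}

A linear form $f$ acts on exterior powers by contraction,
$$f(a_1\wedge\cdots\wedge a_m)=\sum_j(-1)^{j-1}f(a_j)\,a_1\wedge\cdots\wedge\widehat{a_j}\wedge\cdots\wedge a_m,$$
and $f_1\wedge\cdots\wedge f_d$ acts as $f_d\circ\cdots\circ f_1$. Thus $(\Psi\wedge\Phi)(a)=\Phi(\Psi(a))$, and
$$(f_1\wedge\cdots\wedge f_m)(a_1\wedge\cdots\wedge a_m)=\det(f_i(a_j)).$$

\begin{lemma}\label{linear}
Let $W$ be a complex vector space of dimension $n$ with dual $W^\vee$, and let $z\in\bigwedge^nW$. Let $\ell_1,\ldots,\ell_m,\psi_{m+1},\ldots,\psi_n\in W^\vee$. Put $\Psi=\psi_{m+1}\wedge\cdots\wedge\psi_n$ and $W_0=\bigcap_{j>m}\Ker\psi_j$, and let $\eta\in\bigwedge^mW_0$. Suppose that either
\begin{itemize}
\item[(a)] $\dim W_0>m$ and $\eta=0$, or
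\item[(b)] $(\ell_1\wedge\cdots\wedge\ell_m)(\eta)=(\ell_1\wedge\cdots\wedge\ell_m\wedge\Psi)(z)\neq0$.
\end{itemize}
Then $\Phi(\eta)=(\Phi\wedge\Psi)(z)$ for all $\Phi\in\bigwedge^mW^\vee$.
\end{lemma}

\begin{proof}
In case (a) the $\psi_j$ are linearly dependent, so both sides vanish. In case (b) the $n$ given forms are a basis of $W^\vee$, and we may take $\Phi$ to be a monomial in this basis. If $\Phi$ involves some $\psi_j$, both sides vanish. The remaining monomial is the one in (b).
\end{proof}

Multiplication by $\N_H$ identifies $\ZZ[G/H]$ with $\ZZ[G]^H$. For $f\in M^*$, define $f^H\in\Hom_{G/H}(M^H,\ZZ[G/H])$ by $f(a)=\N_Hf^H(a)$. We extend this notation to $\Phi\in\bigwedge^mM^*$ and to real coefficients. (For $m=0$, $\Phi^H$ is the image of $\Phi$ in $\ZZ[G/H]$.) The definition gives
\begin{equation}\label{fH}
f^H(\N_Hx)=f(x)\bmod I_H\qquad(x\in M).
\end{equation}
If $\chi$ is trivial on $H$, then $(M^H)_\chi=M_\chi$ and $f_\chi=|H|(f^H)_\chi$. Hence
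\begin{equation}\label{chiH}
\chi(\Phi^H(a))=\Phi_\chi(|H|^{-m}e_\chi a)\qquad(a\in\RR\textstyle\bigwedge^mM^H).
\end{equation}

\begin{lemma}\label{extend}
{\rm(i)} $\Ext_G^j(M,\ZZ[G])=0$ for $j\geq1$.

{\rm(ii)} Let $U\subset M$ be a submodule with $M/U$ torsion-free. Then every $g\in\Hom_{G/H}(U^H,\ZZ[G/H])$ is the restriction of $f^H$ for some $f\in M^*$.
\end{lemma}

\begin{proof}
The functors $\Hom_G(-,\ZZ[G])$ and $\Hom_\ZZ(-,\ZZ)$ are isomorphic, which gives (i). Since $M/U$ and $U/U^H$ are torsion-free, $M/U^H$ is a lattice. By (i), the map $\N_Hg:U^H\to\ZZ[G]$ extends to $M$.
\end{proof}

\subsection{Rubin's lattice}

Rubin's lattice (\cite[\S 1.2]{R}) is
$$\textstyle\bigcap_G^mM=\{a\in\RR\bigwedge^mM\mid\Phi(a)\in\ZZ[G]\text{ for all }\Phi\in\bigwedge^mM^*\}.$$
Generators $\Phi_1,\ldots,\Phi_c$ of $\bigwedge^mM^*$ embed $\RR\bigwedge^mM$ in $\RR[G]^c$ by a map defined over $\QQ$, and $\bigcap_G^mM$ is the intersection of this subspace with $\ZZ[G]^c$. So it lies in $\QQ\otimes\bigwedge^mM$, and it is a direct summand of $\ZZ[G]^c$ as an abelian group. Consequently, for any abelian group $C$,
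\begin{equation}\label{test}
\text{an element of $(\textstyle\bigcap_G^mM)\otimes C$ killed by every $\Phi$ is zero.}
\end{equation}
Here and below $\Phi$ acts on the first factor.

The next two definitions are those of \cite[\S 2.2]{S}.

\begin{definition}\label{defrec}
Let $\varphi_1,\ldots,\varphi_d$ belong to
$$\Hom_{G/H}(M^H,I_H/I_H^2)=\Hom_{G/H}(M^H,\ZZ[G/H])\otimes Q(H)^1.$$
(Both groups are $\Hom_\ZZ(M^H,Q(H)^1)$.) Write $\varphi_j=\sum_{h\in H}g_{j,h}\otimes(h-1)$. For $a\in\bigcap_{G/H}^{m+d}M^H$, put
$$(\varphi_1\wedge\cdots\wedge\varphi_d)(a)=\sum_{h_1,\ldots,h_d}(g_{1,h_1}\wedge\cdots\wedge g_{d,h_d})(a)\otimes\prod_j(h_j-1).$$
This lies in $(\bigcap_{G/H}^mM^H)\otimes Q(H)^d$, and by multilinearity it does not depend on the choice of the $g_{j,h}$.
\end{definition}

\begin{definition}
For $m\geq1$, define maps
$$\textstyle\bigcap_G^mM\xrightarrow{\ \N_H^{(m,d)}\ }(\bigcap_G^mM)\otimes\ZZ[H]/I(H)^{d+1}\xleftarrow{\ \ i\ \ }(\bigcap_{G/H}^mM^H)\otimes Q(H)^d$$
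by $\N_H^{(m,d)}(a)=\sum_{\sigma\in H}\sigma a\otimes\sigma^{-1}$ and $i(b\otimes y)=(|H|^{1-m}b)\otimes y$. For $m=0$, they are the projection and the inclusion
$$\ZZ[G]\longrightarrow\ZZ[G]/I_H^{d+1}\longleftarrow I_H^d/I_H^{d+1}.$$
\end{definition}

For $m\geq1$, (\ref{chiH}) gives $\Phi(|H|^{1-m}b)=\N_H\Phi^H(b)$. This shows that $i$ is well defined, and that it is the map denoted by $i$ in \cite{S}.

\begin{proposition}\label{norm}
Let $a\in\bigcap_G^mM$ and $b\in(\bigcap_{G/H}^mM^H)\otimes Q(H)^d$. Then $\N_H^{(m,d)}(a)=i(b)$ if and only if
$$\Phi(a)\equiv\Phi^H(b)\pmod{I_H^{d+1}}\quad\text{for all }\Phi\in\textstyle\bigwedge^mM^*.$$
Moreover, $i$ is injective.
\end{proposition}

\begin{proof}
We may assume $m\geq1$. For $x\in\ZZ[G]$ put
$$D(x)=\sum_{\sigma\in H}\sigma x\otimes\sigma^{-1}\in\ZZ[G]\otimes\ZZ[H]/I(H)^{d+1}.$$
If $x=\sum_ggx_g$, with $x_g\in\ZZ[H]$ and $g$ running over representatives of $G/H$, then $D(x)=\sum_{g,\sigma}g\sigma\otimes\sigma^{-1}x_g$. Hence $\Ker D=I_H^{d+1}$, and $D(x)=\sum_g\N_Hg\otimes x_g$ when $x\in I_H^d$. It follows that
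$$\Phi(\N_H^{(m,d)}(a))=D(\Phi(a))\quad\text{and}\quad\Phi(i(b))=D(\Phi^H(b)).$$
The equivalence now follows from (\ref{test}). If $i(b)=0$, taking $a=0$ shows that every $\Phi^H(b)$ vanishes. Then $b=0$, by Lemma \ref{extend} (ii) and (\ref{test}) for $G/H$.
\end{proof}

\section{Conjectures}\label{conj}

\subsection{Notation}

Let $L'/k$ be a finite abelian extension of global fields and $L$ an intermediate field. Put $G=\Gal(L'/k)$ and $H=\Gal(L'/L)$. Let $S$ and $T$ be disjoint finite sets of places of $k$, where $S$ contains the infinite places and those ramified in $L'$. Let $U=\cO_{L',S,T}^\times$ be the group of $S$-units of $L'$ that are congruent to $1$ at all places above $T$. We assume that $U$ is torsion-free. Note that $U^H=\cO_{L,S,T}^\times$. Let
$$V'=\{v_1,\ldots,v_{r'}\}\subset V=\{v_1,\ldots,v_r\}\subsetneq S,\qquad d=r-r',$$
where the places in $V$ split completely in $L$ and those in $V'$ split completely in $L'$.

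For a finite set $\Sigma$ of places of $k$, let $Y_\Sigma$ be the free abelian group on the places of $L'$ above $\Sigma$, and $X_\Sigma$ its subgroup of degree zero. Above each place $v$ (resp.\ $v_j$) of $k$ we fix a place $w$ (resp.\ $w_j$) of $L'$. Let $G_v$ be the decomposition group, and $\|\cdot\|_w=|\cdot|_w^{1/|G_v|}$ the extension of the normalized absolute value $|\cdot|_v$ given by $w$. For $E=(L')^\Delta$ with $\Delta\subset G$, put
$$\lambda_{E,v}(a)=-\sum_{\sigma\in G/\Delta}\log\|\sigma a\|_w\,\sigma^{-1}\qquad(a\in E^\times).$$
Writing $\lambda_v=\lambda_{L',v}$, we have $\lambda_{E,v}=\lambda_v^\Delta$. If $\Sigma$ is nonempty and contains the infinite places, then Dirichlet's isomorphism is
$$\lambda:\RR\cO_{L',\Sigma}^\times\xrightarrow{\ \sim\ }\RR X_\Sigma,\qquad\lambda(a)=-\sum_{w'}\log|a|_{w'}\,w'=\sum_{v\in\Sigma}\lambda_v(a)w.$$

Let $\Fr_v$ be the arithmetic Frobenius, and put
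$$L_{S,T}(s,\chi)=\prod_{v\in T}(1-\chi(\Fr_v)\N v^{1-s})\prod_{v\notin S}(1-\chi(\Fr_v)\N v^{-s})^{-1}.$$
The order of $L_{S,T}(s,\chi^{-1})$ at $s=0$ is $r_S(\chi):=\dim(X_S)_\chi=\dim U_\chi$ (\cite[Chap.~I, Proposition 3.4]{T2}). The \emph{leading term} of a power series in $s$ means its first nonzero term $cs^\rho$, including the power of $s$.

\subsection{The refined conjecture}\label{refined}

Let $(E,\Delta,m)$ be either $(L,H,r)$ or $(L',1,r')$. The projection $X_S\to Y_{\{v_1,\ldots,v_m\}}$ is onto, and $v_1,\ldots,v_m$ split completely in $E$. So for each character $\chi$ of $G/\Delta$, the forms $(\lambda_{E,v_j})_\chi$, $j\leq m$, are linearly independent on $U_\chi$. In particular $r_S(\chi)\geq m$, and there is a unique $\eps_E\in\RR\bigwedge^mU^\Delta$ such that, for all such $\chi$,
\begin{equation}\label{rs}
\begin{gathered}
e_\chi\eps_E=0\quad\text{if }r_S(\chi)>m,\\
\chi\bigl((\lambda_{E,v_1}\wedge\cdots\wedge\lambda_{E,v_m})(\eps_E)\bigr)=\lim_{s\to0}s^{-m}L_{S,T}(s,\chi^{-1}).
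\end{gathered}
\end{equation}
This is the Rubin-Stark unit. We call it $\eps$ in the first case and $\eps'$ in the second. The Rubin-Stark conjecture (\cite[Conjecture B$'$]{R}) says that it lies in Rubin's lattice.

For $v\in V$, let $\rec_w:L^\times\to G_v\subset H$ be the local reciprocity map at $w$, and define
$$\varphi_v:U^H\longrightarrow I_H/I_H^2,\qquad\varphi_v(a)=\sum_{\sigma\in G/H}(\rec_w(\sigma a)-1)\sigma^{-1}.$$

\begin{conjecture}[Mazur-Rubin, Sano]\label{mrs}
We have $\eps\in\bigcap_{G/H}^rU^H$, $\eps'\in\bigcap_G^{r'}U$, and
$$\N_H^{(r',d)}(\eps')=i\bigl((-1)^{r'd}(\varphi_{v_{r'+1}}\wedge\cdots\wedge\varphi_{v_r})(\eps)\bigr).$$
\end{conjecture}

\begin{remark}
Since $i$ is injective, this equality is \cite[Conjecture 3]{S}, and it contains \cite[Conjecture 2]{S}. Sano allows any ordering of $V$, with a sign $\sgn(V,V')$ that makes the statement independent of the ordering. For our ordering this sign is $(-1)^{r'd}$. His conjecture also allows a smaller set $S_0\subset S$ for $L$, although his main theorem assumes $S_0=S$. That variant follows from the one above, because by (\ref{rs}) $\eps$ is $\prod_{v\in S\setminus S_0}(1-\Fr_v^{-1})$ times the Rubin-Stark unit for $S_0$.
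\end{remark}

\subsection{The leading term conjecture}\label{secltc}

Let $\Sigma\supset S$ be a finite set of places with $\Pic(\cO_{L',\Sigma})=0$. Put $\cO^\times=\cO_{L',\Sigma}^\times$, and let $J$ be the product of the groups $(L'_{w'})^\times$ over the places $w'$ above $\Sigma$. By Shapiro's lemma, the local fundamental classes define a class $\alpha_{\rm loc}\in\mathrm{H}^2(G,\Hom_\ZZ(Y_\Sigma,J))$. From $\alpha_{\rm loc}$ and the global fundamental class, Tate constructs the canonical class
$$\alpha\in\mathrm{H}^2(G,\Hom_\ZZ(X_\Sigma,\cO^\times))=\Ext_G^2(X_\Sigma,\cO^\times).$$
The construction is the same for number fields and function fields.

\begin{theorem}[Tate {\cite{T1}, \cite[Chap.~II, \S 5]{T2}}]\label{tate}
\ 
\begin{itemize}
\item[(a)] Cup product with $\alpha$ is an isomorphism $\hH^j(\Delta,X_\Sigma)\to\hH^{j+2}(\Delta,\cO^\times)$ for all $j\in\ZZ$ and all subgroups $\Delta\subset G$.
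\item[(b)] $\alpha$ and $\alpha_{\rm loc}$ have the same image in $\mathrm{H}^2(G,\Hom_\ZZ(X_\Sigma,J))$.
\end{itemize}
\end{theorem}

By (b) and Shapiro's lemma, we have a commutative square
\begin{equation}\label{square}
\begin{CD}
\hH^{-2}(H,X_\Sigma)@>{\alpha}>>\hH^0(H,\cO^\times)\\
@VVV@VVV\\
\hH^{-2}(H,Y_\Sigma)=\bigoplus_uH_u@>{\alpha_{\rm loc}}>>\hH^0(H,J)=\bigoplus_uL_u^\times/(\text{norms}),
\end{CD}
\end{equation}
where $u$ runs over the places of $L$ above $\Sigma$ and $H_u$ is the decomposition group. On $H_u$ the lower map is cup product with the local fundamental class. By the definition of the reciprocity map, this is $\rec_u^{-1}$ (\cite[Chap.~XI, \S 3]{Se}).

Take any surjection $\pi:\ZZ[G]^n\to X_\Sigma$, and let $Z$ be its kernel. Since $\Ext_G^2(X_\Sigma,\cO^\times)=\Ext_G^1(Z,\cO^\times)$, the class $\alpha$ is represented by an exact sequence
\begin{equation}\label{tateseq}
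0\longrightarrow\cO^\times\longrightarrow A\xrightarrow{\ \psi\ }\ZZ[G]^n\xrightarrow{\ \pi\ }X_\Sigma\longrightarrow0,
\end{equation}
whose two connecting homomorphisms compose to cup product with $\alpha$. By (a), $A$ is cohomologically trivial. This is a Tate sequence.

Choose $\RR[G]$-module decompositions $\RR A=\RR\cO^\times\oplus A_1$ and $\RR[G]^n=B_1\oplus\RR Z$, and identify $B_1$ with $\RR X_\Sigma$ by $\pi$. Then $\lambda\oplus\psi|_{A_1}$ is an isomorphism $\RR A\to\RR[G]^n$. Denote its top exterior power by
$$\vartheta:\RR\textstyle\bigwedge^nA\xrightarrow{\ \sim\ }\RR[G].$$
The determinant $\Det(A)$ of Knudsen and Mumford (\cite{KM}) is an invertible $\ZZ[G]$-submodule of $\RR\bigwedge^nA$. We need only one instance of its multiplicativity: if $P\subset A$ is a projective submodule of finite index, and $A/P$ is presented by a square matrix over $\ZZ[G]$ of determinant $\delta$, then
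\begin{equation}\label{det}
\textstyle\bigwedge^nP=\delta\cdot\Det(A).
\end{equation}
Let $\Theta_\Sigma^*\in\RR[G]$ be the element whose value at each $\chi$ is the leading coefficient of $L_{\Sigma,\emptyset}(s,\chi^{-1})$ at $s=0$.

\begin{conjecture}[Burns {\cite[\S 6.3]{B}}]\label{ltc}
$$\vartheta(\Det(A))=\ZZ[G]\cdot\Theta_\Sigma^*.$$
\end{conjecture}

As in \cite{B}, this is a statement about $L'/k$ alone: it does not depend on $\Sigma$ or on the Tate sequence.

\begin{remark}
Changing the signs of both $\alpha$ and $\lambda$ does not affect the conjecture. Their relative sign is the one that matches Euler factors. Indeed, at an unramified finite place $v$, the valuation carries the local fundamental class to the class of
$$0\to\ZZ\xrightarrow{\N_{G_v}}\ZZ[G_v]\xrightarrow{1-\Fr_v^{-1}}\ZZ[G_v]\to\ZZ\to0,$$
and $1-\Fr_v^{-1}+s\log\N v$ has the same leading term as $1-\Fr_v^{-1}\N v^{-s}$ at every character.
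\end{remark}

\subsection{Rubin-Stark units as minors}

In this subsection we assume Conjecture \ref{ltc}.

\begin{proposition}\label{pencil}
There are a projective $G$-lattice $P\supset U$ of some rank $n\geq r$ over $\ZZ[G]$, an element $z\in\bigwedge^nP$, and maps $\psi_j\in P^*$ and $\ell_j\in\Hom_G(P,\RR[G])$ for $1\leq j\leq n$, with the following properties.
\begin{itemize}
\item[(i)] $U=\bigcap_j\Ker\psi_j$.
\item[(ii)] For $j\leq r$, we have $\psi_j(P)\subset I_{G_{v_j}}$ and $\ell_j|_U=\lambda_{v_j}$.
\item[(iii)] For every character $\chi$ of $G$, the polynomial
$$\chi\Bigl(\bigl((\psi_1+s\ell_1)\wedge\cdots\wedge(\psi_n+s\ell_n)\bigr)(z)\Bigr)$$
has the same leading term as $L_{S,T}(s,\chi^{-1})$.
\item[(iv)] If $j\leq r$, $x\in P$ and $\N_Hx\in U$, then $\psi_j(x)\equiv\varphi_{v_j}(\N_Hx)\pmod{I_H^2}$.
\end{itemize}
\end{proposition}

\begin{proof}
The places of $L'$ that are completely split over $k$ have Dirichlet density one, so they meet every class in the ray class group of $\cO_{L',S}$ modulo the places above $T$. We can therefore choose $v_{r+1},\ldots,v_t\notin S\cup T$, completely split in $L'$, such that this group becomes trivial when $S$ is replaced by $\Sigma=S\cup\{v_{r+1},\ldots,v_t\}$. This means that $\Pic(\cO_{L',\Sigma})=0$ and that the reduction map
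$$\cO^\times\longrightarrow F:=\bigoplus_{w'\text{ above }T}\mathbb{F}_{w'}^\times$$
to the residue fields is onto. Its kernel $U_\Sigma$ contains the same roots of unity as $U$, so it is torsion-free. In Steps 1--3 we prove the proposition with $(\Sigma,U_\Sigma)$ in place of $(S,U)$.

\smallskip\noindent\emph{Step 1: the module $P$.}
Fix $v_0\in S\setminus V$. Let $b_1,\ldots,b_n$ be the standard basis of $\ZZ[G]^n$, with $n$ large. Define a surjection $\pi$ by sending $b_j$ to $w_j-w_0$ for $j\leq t$, and the other $b_j$ to generators of $X_{S\setminus V}$. Form the sequence (\ref{tateseq}), and let $\psi_j$ be the $j$-th coordinate of $\psi$. For $j\leq t$, the $j$-th coordinate map and the projection to the places above $v_j$ give a commutative diagram with exact rows
\begin{equation}\label{row}
\begin{CD}
0@>>>Z@>>>\ZZ[G]^n@>{\pi}>>X_\Sigma@>>>0\\
@.@VVV@VVV@VVV\\
0@>>>I_{G_{v_j}}@>>>\ZZ[G]@>{1\mapsto w_j}>>Y_{\{v_j\}}@>>>0.
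\end{CD}
\end{equation}
Thus $\psi_j(A)\subset I_{G_{v_j}}$. In particular, $\psi_j=0$ for $r<j\leq t$.

The module $F\simeq\bigoplus_{v\in T}\ZZ[G]/(1-\N v\,\Fr_v^{-1})$ has a free resolution of length one. So it is cohomologically trivial, and $\Ext_G^1(Z,F)=0$ by Lemma \ref{extend} (i). Hence the reduction map extends to a surjection $A\to F$. Let $P$ be its kernel. Then $\Ker(\psi|_P)=U_\Sigma$, which is (i) and shows that $P$ is torsion-free. As $P$ is also cohomologically trivial, it is projective (\cite[Chap.~IX, \S 5]{Se}). By (\ref{det}) and Conjecture \ref{ltc}, there is $z\in\bigwedge^nP$ with
$$\vartheta(z)=\Theta_\Sigma^*\prod_{v\in T}(1-\N v\,\Fr_v^{-1}).$$
In other words, $\chi(\vartheta(z))$ is the leading coefficient of $L_{\Sigma,T}(s,\chi^{-1})$ for every $\chi$.

\smallskip\noindent\emph{Step 2: the maps $\ell_j$.}
For $j\leq r$, let $\ell_j$ be any $G$-linear extension of $\lambda_{v_j}$ from $U_\Sigma$ to $P$. This completes (ii). For $r<j\leq t$, use Lemma \ref{extend} to extend $a\mapsto\sum_{\sigma\in G}\ord_{w_j}(\sigma a)\sigma^{-1}$ from $U_\Sigma$ to a map $o_j\in P^*$, and put $\ell_j=(\log\N v_j)o_j$. This also extends $\lambda_{v_j}$. On $U_\Sigma$, the map $\lambda-\sum_{j\leq t}\ell_j(\cdot)\pi(b_j)$ takes values in $\RR X_{S\setminus V}$. Since $\RR[G]$ is semisimple, we can choose the remaining $\ell_j$ so that $\ell=(\ell_1,\ldots,\ell_n)$ satisfies $\pi\circ\ell=\lambda$ on $U_\Sigma$.

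In the decompositions used to define $\vartheta$, we then have
$$\psi+s\ell=\begin{pmatrix}s\lambda&O(s)\\O(s)&\psi|_{A_1}+O(s)\end{pmatrix}.$$
On $\chi$-components the upper left block has size $r_\Sigma(\chi)$. Taking a factor $s$ out of each of the first $r_\Sigma(\chi)$ columns, we see that the polynomial in (iii) has leading term $\chi(\vartheta(z))s^{r_\Sigma(\chi)}$. This proves (iii).

\smallskip\noindent\emph{Step 3: reciprocity.}
Let $j\leq r$, $x\in P$ and $a=\N_Hx\in U_\Sigma$. Then $\N_H\psi(x)=0$, so $\psi(x)$ has a class in $\hH^{-1}(H,Z)$. The connecting homomorphism to $\hH^0(H,\cO^\times)$ sends this class to that of $\N_Hx=a$. So the corresponding element $\xi\in\hH^{-2}(H,X_\Sigma)\simeq\hH^{-1}(H,Z)$ satisfies $\alpha\cup\xi=a$. Let $\sigma$ run over representatives of $G/H$. By (\ref{square}), the component of $\xi$ at the place of $L$ below $\sigma^{-1}w_j$ is $\rec_{\sigma^{-1}w_j}(a)=\rec_{w_j}(\sigma a)$.

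Since $G_{v_j}\subset H$, the surjection in the lower row of (\ref{row}) is the direct sum of the $H$-maps $\ZZ[H]\sigma^{-1}\to\ZZ[H]\sigma^{-1}w_j$. Each is induced from the augmentation of $\ZZ[G_{v_j}]$, so its connecting homomorphism sends $h\in G_{v_j}=\hH^{-2}(H,\ZZ[H]\sigma^{-1}w_j)$ to the class of $(h-1)\sigma^{-1}$. Naturality of the connecting homomorphisms in (\ref{row}) gives
$$\psi_j(x)\equiv\sum_\sigma(\rec_{w_j}(\sigma a)-1)\sigma^{-1}\pmod{I_HI_{G_{v_j}}},$$
which proves (iv).

\smallskip\noindent\emph{Step 4: from $\Sigma$ to $S$.}
For $r<j\leq t$, replace the pair $(\psi_j,\ell_j)=(0,(\log\N v_j)o_j)$ by $(o_j,0)$. The common kernel of the $\psi_j$ becomes $U$, and (ii) and (iv) remain true. The polynomial in (iii) is divided by $\prod_{r<j\leq t}(s\log\N v_j)$. This is the leading term of
$$L_{\Sigma,T}(s,\chi^{-1})/L_{S,T}(s,\chi^{-1})=\prod_{r<j\leq t}(1-\N v_j^{-s}),$$
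so (iii) holds for $S$.
\end{proof}

We fix data as in Proposition \ref{pencil}, and refer to its four properties by number.

\begin{proposition}\label{minor}
Let $(E,\Delta,m)$ be as in \S\ref{refined}. For every $\Phi\in\bigwedge^mP^*$,
$$\Phi^\Delta(\eps_E)=(\Phi\wedge\psi_{m+1}\wedge\cdots\wedge\psi_n)(z)\bmod I_\Delta.$$
In particular, $\eps_E\in\bigcap_{G/\Delta}^mU^\Delta$.
\end{proposition}

\begin{proof}
We check the equality at each character $\chi$ of $G/\Delta$. By (\ref{chiH}), it is the conclusion of Lemma \ref{linear} for the space $P_\chi$, the element $e_\chi z$, the forms $(\ell_j)_\chi$ and $(\psi_j)_\chi$, and $\eta=|\Delta|^{-m}e_\chi\eps_E$.

For $j\leq m$ we have $G_{v_j}\subset\Delta$, so $(\psi_j)_\chi=0$ by (ii). Hence $W_0=U_\chi$ by (i). If $r_S(\chi)>m$, we are in case (a) of the lemma. If $r_S(\chi)=m$, the coefficient of $s^m$ in (iii) is
$$\chi\bigl((\ell_1\wedge\cdots\wedge\ell_m\wedge\psi_{m+1}\wedge\cdots\wedge\psi_n)(z)\bigr)=\lim_{s\to0}s^{-m}L_{S,T}(s,\chi^{-1})\neq0.$$
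Since $\ell_j^\Delta=\lambda_{E,v_j}$ on $U^\Delta$, this number equals $(\ell_1\wedge\cdots\wedge\ell_m)_\chi(\eta)$, by (\ref{rs}) and (\ref{chiH}). So we are in case (b).

The last assertion follows from Lemma \ref{extend} (ii), because $P/U$ is torsion-free by (i).
\end{proof}

\subsection{Relation between the conjectures}

\begin{theorem}\label{main}
If Conjecture \ref{ltc} holds for $L'/k$, then Conjecture \ref{mrs} holds.
\end{theorem}

\begin{proof}
The integrality of $\eps$ and $\eps'$ is part of Proposition \ref{minor}. Let $r'<j\leq r$. As $P$ is projective and $\psi_j(P)\subset I_H$, we can write
$$\psi_j=\sum_{h\in H}(h-1)f_{j,h},\qquad f_{j,h}\in P^*.$$
Projectivity also gives $U^H\subset P^H=\N_HP$. So (iv) and (\ref{fH}) show that $\varphi_{v_j}=\sum_hf_{j,h}^H\otimes(h-1)$ on $U^H$. For $\mathbf h=(h_j)_{r'<j\leq r}\in H^d$, put
$$f_{\mathbf h}=f_{r'+1,h_{r'+1}}\wedge\cdots\wedge f_{r,h_r},\qquad c_{\mathbf h}=\prod_j(h_j-1)\in I(H)^d.$$

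Let $\Phi\in\bigwedge^{r'}U^*$, and lift it to $\bigwedge^{r'}P^*$ by Lemma \ref{extend}. We apply Proposition \ref{minor} first to $\eps'$ and then to $\eps$:
\begin{align*}
\Phi(\eps')&=(\Phi\wedge\psi_{r'+1}\wedge\cdots\wedge\psi_n)(z)\\
&=\sum_{\mathbf h}c_{\mathbf h}\,(\Phi\wedge f_{\mathbf h}\wedge\psi_{r+1}\wedge\cdots\wedge\psi_n)(z)\\
&\equiv\sum_{\mathbf h}c_{\mathbf h}\,(\Phi^H\wedge f_{\mathbf h}^H)(\eps)\pmod{I_H^{d+1}}.
\end{align*}
By Definition \ref{defrec}, the last sum is $(-1)^{r'd}\,\Phi^H\bigl((\varphi_{v_{r'+1}}\wedge\cdots\wedge\varphi_{v_r})(\eps)\bigr)$. Proposition \ref{norm} now gives the equality in Conjecture \ref{mrs}.
\end{proof}

\begin{remark}
Tensoring with $\ZZ_p$ gives \cite[Theorem 3.22]{S} for every prime $p$. Its two auxiliary hypotheses have been proved along the way: \cite[Conjecture 2]{S} is part of the conclusion of Theorem \ref{main}, and \cite[Conjecture 5]{S} follows from the ``only if'' part of Proposition \ref{norm}.
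\end{remark}

\section{An application}\label{appl}

Conjecture \ref{ltc} is a theorem of Burns-Greither and Flach when $L'$ is abelian over $\QQ$ (\cite{BG}, \cite{F}). So Theorem \ref{main} is unconditional for such fields (compare \cite[Corollary 1.2]{BKS}).

Darmon's setting is the following. Let $k=\QQ$, let $L$ be a real quadratic field of conductor $f$, and let $N$ be a square-free positive integer prime to $f$. Take $L'=L(\mu_N)^+$, and let $S$ consist of $\infty$ and the primes dividing $Nf$. Let $q_1,\ldots,q_\nu$ be the prime divisors of $N$ that split in $L$, and put $V=\{\infty,q_1,\ldots,q_\nu\}$ and $V'=\{\infty\}$. Since $r'=1$, the map $i$ is the natural inclusion, and Theorem \ref{main} reads as follows.

\begin{corollary}
In $\cO_{L,S,T}^\times\otimes Q(H)^\nu$ we have
$$\N_H^{(1,\nu)}(\eps')=(-1)^\nu(\varphi_{q_1}\wedge\cdots\wedge\varphi_{q_\nu})(\eps).$$
\end{corollary}

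After inverting $2$, this gives \cite[Theorem 4.4]{S}, without the argument with Kolyvagin derivatives used there. From that identity Sano recovers, by an explicit computation of $\eps$ and $\eps'$, the theorem of Mazur and Rubin (\cite{MR1}) that Darmon's conjecture holds away from $2$.

\end{document}
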